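# Proportionally Fair Clustering Below $1+\sqrt2$: Two Centers and Larger Coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In proportionally fair clustering, $k$ centers are selected from a metric space so that no large group of agents could all move $\alpha$ times closer to a single alternative. For arbitrary candidate sets, the best published guarantee is the factor $\alpha=1+\sqrt2$ of Chen et al. (2019). We prove that it is not optimal for two centers, even under the Droop quota: there are always two centers against which no group containing more than a third of the agents can improve by a factor exceeding $2.41$. The proof uses an extremal argument on the weight of the agents who lie unusually close to a center. For every $k$, we also give a polynomial-time algorithm that achieves the factor $1.84$ against coalitions larger than twice the quota, and the golden ratio against coalitions larger than three times the quota. Whether $1+\sqrt2$ is optimal for unbounded $k$ at the exact quota remains open.

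## 1 Introduction

When the points being clustered are people and the centers are schools, clinics or representatives, a clustering with low total cost can still neglect a sizeable group. Chen et al. (2019) proposed a stability requirement that rules this out. A clustering is in the *$\alpha$-core* if no group large enough to deserve a center can name a candidate that is more than $\alpha$ times closer to each of its members than every selected center. Their Greedy Capture algorithm achieves $\alpha=1+\sqrt2\approx2.4142$ in every metric space.

Two recent papers have sharpened this picture. Cookson, Deltl and Oh (2026a) raised the lower bound from $2$ to $2.1508$. They searched for hard instances with one center under the smaller *Droop quota*, and showed that any Droop lower bound transfers to the usual *Hare quota*. The same authors (2026b) then proved that the factor $2$ is attainable when every agent's location is a candidate. For arbitrary candidate sets, the gap is still $[2.1508,\,1+\sqrt2]$.

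Because of the transfer theorem, a family of Droop instances with one or two centers could in principle have shown that Greedy Capture is optimal for the whole problem. We prove that no such family exists.

### 1.1 Our Contributions

Our main result holds for every metric, every finite candidate set and any number of agents.

**Theorem 1.1.** *Every clustering instance with $k\le2$ has a clustering in the $2.41$-Droop core. Every instance with $k\le 3$ has a clustering in the $2.41$-core.*

The numerical gain is small. The point is the strict separation from $1+\sqrt2$, and the argument that gives it. The standard analysis uses only the fact that two coalitions intersect, whereas ours also uses the *weight* of the intersection. We attach to each center an *inner set* of agents, and show that if the core is empty, then the weight of this set can be increased indefinitely. The step that increases the weight (Lemma 3.4) is valid for every $k$. The step that produces the configuration it needs (Lemma 4.5) is specific to two centers.

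Our second result applies to any number of centers, at the price of a larger quota.

**Theorem 1.2.** *Let $b$ be a positive integer, and let $\gamma_b>1$ satisfy $\gamma_b^{\,b}(\gamma_b-1)=\gamma_b+1$. For every instance and every rational $\gamma\ge\gamma_b$, one can compute in polynomial time a clustering from which no coalition of weight greater than $b/(k+1)$ can $\gamma$-deviate.*

| $b$ | 1 | 2 | 3 |
|---|---|---|---|
| $\gamma_b$ | $1+\sqrt2\approx2.4142$ | $\approx1.8393$ | $(1+\sqrt5)/2\approx1.6180$ |

*Table 1: The factors given by Theorem 1.2.*

Doubling the quota, or equivalently using about twice as many centers, therefore gives a factor below $2$.

These results fall short of the main open problem. We do not improve on $1+\sqrt2$ for all $k$ at the exact quota, and we do not improve the lower bound.

### 1.2 Related Work

**Centroid clustering.** Chen et al. (2019) introduced the model and Greedy Capture. Micha and Shah (2020) obtained better bounds for Euclidean spaces and trees. Cookson et al. (2026a) studied deviation cycles for one center and determined the exact thresholds for up to six candidates. Their later factor $2$ (2026b) rounds a fractional solution given by Scarf's theorem. That rounding opens centers at agents' locations, so it does not apply to arbitrary candidate sets.

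**Plurality points.** Aronov et al. (2021) and Filtser and Filtser (2024) studied the choice of one point that no majority can substantially improve upon. Kellerhals and Peters (2025) connected this problem to the Droop core with one center, and proposed it as a route to the general problem.

**Larger coalitions.** Enlarging the quota is a standard relaxation in committee selection. Jiang, Munagala and Wang (2020) showed that a sufficiently large constant enlargement gives stability for arbitrary rankings, and hence the factor $1$ in any metric. Charikar et al. (2025), among others, reduced the constant. Theorem 1.2 is thus of interest for small $b$. Li et al. (2021) studied a similar two-parameter relaxation for a different core, in which a coalition compares its total cost.

## 2 Preliminaries

**Instances.** An instance $I=(N,C,d,k,w)$ has a finite set $N$ of agents, a finite nonempty set $C$ of candidate centers, a pseudometric $d$ on $N\cup C$, a positive integer $k$, and positive weights $w_i$ that sum to $1$. We write $w(S)=\sum_{i\in S}w_i$. A *clustering* is a nonempty set $X\subseteq C$ with $|X|\le k$, and $d(i,X)=\min_{c\in X}d(i,c)$. Adding centers never creates a deviation, so requiring exactly $k$ centers would change nothing.

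**The core.** A set $S\subseteq N$ *$\rho$-deviates* from $X$ to $c\in C$ if $\rho\, d(i,c)<d(i,X)$ for all $i\in S$. A clustering is in the *$\rho$-core* if no set of weight at least $1/k$ can $\rho$-deviate from it. It is in the *$\rho$-Droop core* if no set of weight greater than $1/(k+1)$ can do so.

**Blocs.** A *bloc* is a pair $B=(S_B,c_B)$, where $c_B\in C$ and $S_B\subseteq N$ has weight greater than $1/(k+1)$. We write $i\in B$ for $i\in S_B$. Two blocs *meet* if they share an agent, and are *disjoint* otherwise. By comparing weights,
$$\text{there are no } k+1 \text{ pairwise disjoint blocs.}\tag{1}$$

Put $d_B(i)=d(i,c_B)$, and let $r_B=\max_{i\in B}d_B(i)$ be the *radius* of $B$. The bloc $B$ *$\rho$-blocks* a set $X$ of centers if $S_B$ $\rho$-deviates from $X$ to $c_B$. We identify a center $c$ with the set $\{c\}$. The $\rho$-Droop core is empty exactly when every clustering is $\rho$-blocked by some bloc.

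## 3 Inner Sets and Regular Blocs

The results of this section hold for every $k$. For $\rho>1$, define
$$\theta_\rho=\frac{\rho+1}{\rho(\rho-1)}.$$
In Sections 3 and 4 we fix
$$\alpha=2.41,\qquad\beta=2.2,\qquad\Lambda=1.8.$$
Then $1/\alpha<0.415$, $\Lambda/\alpha<0.75$, $\theta_\alpha<1.004$ and $\theta_\beta<1.22$. We will use the following numerical facts:
$$\theta_\beta\,\Lambda/\alpha<1,\tag{2}$$
$$1/\alpha+\theta_\alpha(1+\Lambda/\alpha)<2.172<\beta,\tag{3}$$
$$2+\Lambda=3.8<3.96=\beta\Lambda,\tag{4}$$
$$(\alpha-1)^3=2.803221>1+\Lambda,\tag{5}$$
$$\alpha\Lambda-2=2.338>\beta,\qquad 2.338\,\Lambda-2=2.2084>\beta.\tag{6}$$
Since $\alpha>\beta$, a bloc that $\alpha$-blocks a set also $\beta$-blocks it.

The first lemma is the calculation behind the bound of Chen et al. (2019); see also Cookson et al. (2026a, Lemma 4.1).

**Lemma 3.1.** *Let $\rho>1$, and suppose that $S$ $\rho$-deviates from a center $x$ to a center $y$. Then $d(j,y)<\theta_\rho\,d(i,x)$ for all $i,j\in S$.*

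*Proof.* By the triangle inequality,
$$\rho\,d(j,y)<d(j,x)\le d(j,y)+d(i,y)+d(i,x)<d(j,y)+\Big(1+\frac1\rho\Big)d(i,x).$$
Subtract $d(j,y)$ and divide by $\rho-1$. ∎

**Inner sets.** Blocs can have very different radii, so we measure each agent's distances in its own unit. The *scale* of agent $i$ is
$$g_i=\min\{r_B: B\text{ is a bloc containing }i\}.$$
It is well defined because $(N,c)$ is a bloc for every $c\in C$. The *inner set* of a center $z$ is
$$M(z)=\{\,i\in N: d(i,z)<(\Lambda/\alpha)\,g_i\,\}.$$
The next lemma shows that the agents of $M(z)$ cannot join a deviation from $z$. They also cannot join a second deviation that overlaps the first.

**Lemma 3.2.** *Let $A$ be a bloc that $\beta$-blocks a center $z$.*

1. *No member of $A$ lies in $M(z)$.*
2. *If a bloc $B$ meets $A$ and $\alpha$-blocks $c_A$, then no member of $B$ lies in $M(z)$.*

*Proof.* (1) If $j\in A$ lies in $M(z)$, then Lemma 3.1 and (2) give
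$$g_j\le r_A<\theta_\beta\,d(j,z)\le\theta_\beta(\Lambda/\alpha)g_j\le g_j,$$
which is impossible.

(2) Let $i$ belong to both $A$ and $B$, and put $a=d_A(i)$. Then $d_B(i)<a/\alpha$, and $r_B<\theta_\alpha a$ by Lemma 3.1. Suppose that $j\in B$ lies in $M(z)$. Then $d(j,z)<(\Lambda/\alpha)g_j\le(\Lambda/\alpha)r_B$. Since $A$ $\beta$-blocks $z$,
$$\beta a<d(i,z)\le d_B(i)+d_B(j)+d(j,z)<\Big(\frac1\alpha+\theta_\alpha\Big(1+\frac\Lambda\alpha\Big)\Big)a.$$
This contradicts (3). ∎

**Regular blocs.** We need three more definitions.

- A bloc $B$ is *regular* if $d_B(i)\le\Lambda g_i$ for every $i\in B$.
- A set $X$ of centers is *covering* if every bloc $Y$ has a member $i$ with $d(i,X)\le\Lambda r_Y$.
- A bloc is *admissible* if it $\alpha$-blocks some covering set.

A bloc of globally minimum radius is regular. Also, if a bloc $Y$ shares an agent $i$ with a regular bloc $A$, then
$$d(i,c_A)\le\Lambda g_i\le\Lambda r_Y.\tag{7}$$

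**Lemma 3.3.**

1. *A bloc that $\beta$-blocks a covering set is regular. In particular, admissible blocs are regular.*
2. *The centers of $k$ pairwise disjoint regular blocs form a covering set.*

*Proof.* (1) Suppose that $B$ $\beta$-blocks a covering set $X$, and let $j\in B$. Take a bloc $Y$ of radius $g_j$ that contains $j$, and a member $i$ of $Y$ with $d(i,X)\le\Lambda g_j$. Since $d(i,j)\le2g_j$, inequality (4) gives
$$\beta\,d_B(j)<d(j,X)\le(2+\Lambda)g_j\le\beta\Lambda g_j.$$

(2) By fact (1) of Section 2, every bloc meets one of the $k$ given blocs. Now apply (7). ∎

We can now state the step that increases the weight of the inner set.

**Lemma 3.4.** *Let $A_1,\dots,A_k$ be pairwise disjoint regular blocs, each of which $\beta$-blocks a center $z$. If a bloc $B$ $\alpha$-blocks $\{c_{A_1},\dots,c_{A_k}\}$, then $B$ is admissible and*
$$w(M(c_B))>w(M(z)).$$

*Proof.* The bloc $B$ is admissible by Lemma 3.3(2).

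Let $U=S_{A_1}\cup\dots\cup S_{A_k}$. If an agent $i$ belongs to both $B$ and $A_t$, then $d_B(i)<d_{A_t}(i)/\alpha\le(\Lambda/\alpha)g_i$. Hence $S_B\cap U\subseteq M(c_B)$.

By (1), the bloc $B$ meets some $A_t$. Lemma 3.2 therefore shows that $M(z)$ is disjoint from both $U$ and $S_B$. Finally, $w(U)+w(S_B)>1$, because this is the sum of the weights of $k+1$ blocs. Consequently,
$$1\ \ge\ w(M(z))+w(U)+w(S_B)-w(S_B\cap U)\ >\ w(M(z))+1-w(M(c_B)).$$
Rearranging proves the claim. ∎

## 4 The Droop Core with at Most Two Centers

In both cases we assume that the core is empty, choose an admissible bloc whose center has the heaviest inner set, and contradict this choice using Lemma 3.4.

### 4.1 One Center

The two-center proof applies the following lemma to a smaller instance. We make no attempt to optimize its constant.

**Lemma 4.1.** *Every instance with $k=1$ has a center in the $\alpha$-Droop core.*

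*Proof.* Suppose not. A bloc of minimum radius is regular, so its center is covering by Lemma 3.3(2). Some bloc $\alpha$-blocks this center, so admissible blocs exist.

Let $Z$ be an admissible bloc that maximizes $w(M(c_Z))$. By Lemma 3.3, $Z$ is regular and $\{c_Z\}$ is covering. Take a bloc $A$ that $\alpha$-blocks $c_Z$. It is admissible, and hence regular. Now take a bloc $B$ that $\alpha$-blocks $c_A$. By Lemma 3.4, $B$ is admissible and $w(M(c_B))>w(M(c_Z))$, a contradiction. ∎

### 4.2 Two Centers

Let $k=2$. To use Lemma 3.4, we must find two *disjoint* regular blocs that $\beta$-block a given center. We prepare for this with three lemmas.

**Lemma 4.2.** *If $Z$ is a regular bloc, then some covering set of at most two centers contains $c_Z$.*

*Proof.* If every bloc meets $Z$, then $\{c_Z\}$ is covering by (7).

Otherwise, let $U$ have minimum radius among the blocs disjoint from $Z$. We claim that $\{c_Z,c_U\}$ is covering. Blocs that meet $Z$ are handled by (7). A bloc $Y$ that is disjoint from $Z$ must meet $U$, by (1). A common member $i$ satisfies $d(i,c_U)\le r_U\le r_Y$. ∎

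The next lemma limits how a bloc can overlap two earlier ones.

**Lemma 4.3.** *Let $Z$ be admissible, let $A$ be a bloc that $\alpha$-blocks $c_Z$, and let $B$ be a bloc that $\alpha$-blocks $\{c_Z,c_A\}$. Then $B$ does not meet both $Z$ and $A$.*

*Proof.* Suppose that $e$ belongs to $B$ and $Z$, and that $i$ belongs to $B$ and $A$. Put $s=d_Z(e)$ and $a=d_A(i)$. Then
$$d_B(e)<s/\alpha,\qquad d_B(i)<a/\alpha,\qquad r_B<\theta_\alpha a,$$
where the last inequality is Lemma 3.1. In particular, $a>0$.

We first bound $s$ from below. Since $A$ $\alpha$-blocks $c_Z$,
$$\alpha a<d(i,c_Z)\le d_B(i)+d_B(e)+s<\frac a\alpha+\Big(1+\frac1\alpha\Big)s.$$
This gives $s>(\alpha-1)a$.

We next bound $s$ from above. Let $X$ be a covering set that $Z$ $\alpha$-blocks, and choose $h\in B$ with $d(h,X)\le\Lambda r_B$. Then
$$\alpha s<d(e,X)\le d_B(e)+d_B(h)+d(h,X)<\frac s\alpha+(1+\Lambda)\theta_\alpha a.$$
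Since $\alpha-1/\alpha=(\alpha-1)^2\theta_\alpha$, this gives $(\alpha-1)^2s<(1+\Lambda)a$.

Together, the two bounds imply $(\alpha-1)^3<1+\Lambda$, which contradicts (5). ∎

The centers of two overlapping blocs need not be covering, so a bloc that blocks them may fail to be regular. In that case we can find a regular replacement that is disjoint from both.

**Lemma 4.4.** *Let $Z$ and $A$ be regular blocs, and let $X=\{c_Z,c_A\}$. If some bloc that $\alpha$-blocks $X$ is not regular, then there is a regular bloc that $\beta$-blocks $X$ and is disjoint from both $Z$ and $A$.*

*Proof.* Call a bloc $Y$ *remote* if $d(i,X)>\beta r_Y$ for all $i\in Y$. A remote bloc $\beta$-blocks $X$. By (7) and $\Lambda<\beta$, it is also disjoint from $Z$ and $A$. It therefore suffices to find a bloc that is both remote and regular.

Suppose that $B$ $\alpha$-blocks $X$ and has a member $j$ with $d_B(j)>\Lambda g_j$. Choose a bloc $Y_1$ of radius $r_1=g_j$ that contains $j$. Every $i\in Y_1$ satisfies
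$$d(i,X)\ge d(j,X)-2r_1>(\alpha\Lambda-2)r_1=2.338\,r_1.\tag{8}$$
Thus $Y_1$ is remote. If it is regular, we are done, so assume that it is not.

We observe that
$$\text{every bloc } Y\text{ that meets } Y_1\text{ and satisfies }\Lambda r_Y\le r_1\text{ is remote.}\tag{9}$$
Indeed, every $i\in Y$ is within $2r_Y$ of a member of $Y_1$. By (8) and (6),
$$d(i,X)>2.338\,r_1-2r_Y\ge(2.338\,\Lambda-2)r_Y\ge\beta r_Y.$$

Since $Y_1$ is not regular, it has a member $j'$ with $\Lambda g_{j'}<d_{Y_1}(j')\le r_1$. Let $Y_2$ be a bloc of radius $g_{j'}$ that contains $j'$. By (9), $Y_2$ is remote, and so it is disjoint from $Z$ and $A$.

Now let $Y^*$ have minimum radius among all blocs that are disjoint from both $Z$ and $A$. Then $\Lambda r_{Y^*}\le\Lambda r_{Y_2}\le r_1$. Moreover, $Y^*$ meets $Y_1$, since otherwise $Z$, $Y_1$ and $Y^*$ would violate (1). Hence $Y^*$ is remote by (9).

It remains to check that $Y^*$ is regular. Let $i\in Y^*$, and let $Y$ be a bloc of radius $g_i$ that contains $i$.

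- If $Y$ is disjoint from $Z$ and $A$, then the choice of $Y^*$ gives $d_{Y^*}(i)\le r_{Y^*}\le g_i$.
- Otherwise, (7) gives $d(i,X)\le(2+\Lambda)g_i$. Since $Y^*$ $\beta$-blocks $X$, inequality (4) gives $d_{Y^*}(i)<\Lambda g_i$. ∎

We now obtain the configuration that Lemma 3.4 requires.

**Lemma 4.5.** *Suppose that the $\alpha$-Droop core is empty, and let $Z$ be admissible. Then there are two disjoint regular blocs that both $\beta$-block $c_Z$.*

*Proof.* Assume that no such pair exists. Let $\mathcal A$ be the family of regular blocs that $\alpha$-block $c_Z$.

This family is nonempty. Indeed, $Z$ is regular, so Lemma 4.2 gives a covering clustering that contains $c_Z$. Some bloc $\alpha$-blocks this clustering, and that bloc belongs to $\mathcal A$ by Lemma 3.3(1).

Fix $A\in\mathcal A$, and let $B$ be a bloc that $\alpha$-blocks $\{c_Z,c_A\}$. It has three properties.

- *$B$ belongs to $\mathcal A$.* If $B$ were not regular, Lemma 4.4 would give a regular bloc that $\beta$-blocks $c_Z$ and is disjoint from $A$. This is excluded by our assumption.
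- *$B$ meets $A$.* Otherwise $A$ and $B$ would be a pair of the excluded kind.
- *$B$ is disjoint from $Z$.* This now follows from Lemma 4.3.

Consider the instance with one center, agent set $N'=N\setminus S_Z$ and candidate set $C'=\{c_A:A\in\mathcal A\}$, with the weights rescaled to sum to $1$. We have shown that for every $c_A\in C'$, some set $S_B\subseteq N'$ $\alpha$-deviates from $c_A$ to a center $c_B\in C'$. In the original weights, $w(S_B)>1/3$ and $w(N')<2/3$, so $S_B$ is a strict majority of $N'$. The $\alpha$-Droop core of this instance is therefore empty, contradicting Lemma 4.1. ∎

### 4.3 Proof of Theorem 1.1

For the Droop core, Lemma 4.1 covers $k=1$. Let $k=2$, and suppose that the $\alpha$-Droop core is empty.

Lemma 4.2, applied to a bloc of minimum radius, gives a covering clustering. It is $\alpha$-blocked, so admissible blocs exist. Let $Z$ be an admissible bloc that maximizes $w(M(c_Z))$. By Lemma 4.5, there are disjoint regular blocs $A_1$ and $A_2$ that $\beta$-block $c_Z$. Let $B$ be a bloc that $\alpha$-blocks $\{c_{A_1},c_{A_2}\}$. By Lemma 3.4, $B$ is admissible and $w(M(c_B))>w(M(c_Z))$. This contradicts the choice of $Z$.

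For the Hare core with $k\le3$, fix an agent $i$ and select a candidate closest to $i$. No deviating coalition can then contain $i$. This settles the cases $k=1$ and $N=\{i\}$. Otherwise, add a clustering with at most $k-1$ centers from the $\alpha$-Droop core of the instance on $N\setminus\{i\}$. Any coalition of weight at least $1/k$ that avoids $i$ has weight greater than $(1-w_i)/k$. It thus exceeds the Droop quota of the smaller instance, and cannot $\alpha$-deviate. ∎

## 5 Any Number of Centers, with Larger Coalitions

Greedy Capture uses each agent to pay for only one center. We allow an agent to support several centers, provided that each is much closer to the agent than the previous ones.

*Proof of Theorem 1.2.* The function $\gamma\mapsto\gamma^b(\gamma-1)/(\gamma+1)$ increases from $0$ to infinity on $[1,\infty)$. Hence $\gamma_b$ is well defined, and $\gamma\ge\gamma_b$ implies
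$$\theta_\gamma\le\gamma^{\,b-1}.\tag{10}$$

Start with $X=\emptyset$, and use the convention $d(i,\emptyset)=\infty$. While some set $S$ of weight greater than $b/(k+1)$ can $\gamma$-deviate from $X$ to some center $c$, choose such a pair $(S,c)$ that minimizes $\max_{i\in S}d(i,c)$, and add $c$ to $X$.

Let $(S_t,c_t)$ be the pair chosen in round $t$, and let $r_t=\max_{i\in S_t}d(i,c_t)$. A pair that is available in some round was available in all earlier rounds, so $r_1\le r_2\le\cdots$.

We claim that each agent belongs to at most $b$ of the sets $S_t$. Suppose that agent $i$ belongs to the sets chosen in rounds $t_0<t_1<\dots<t_b$. Each deviation divides the distance of $i$ by more than $\gamma$, so
$$d(i,c_{t_{b-1}})\le\frac{d(i,c_{t_0})}{\gamma^{\,b-1}}\le\frac{r_{t_0}}{\gamma^{\,b-1}}.$$
The set $S_{t_b}$ contains $i$ and $\gamma$-deviates from $c_{t_{b-1}}$. By Lemma 3.1 and (10),
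$$r_{t_b}<\theta_\gamma\,d(i,c_{t_{b-1}})\le r_{t_0}.$$
This contradicts the monotonicity of the radii, and the claim follows.

Hence $\sum_t w(S_t)\le b$. Every term exceeds $b/(k+1)$, so there are at most $k$ rounds. At termination, no coalition of the stated weight can $\gamma$-deviate. If there are no rounds at all, then no coalition of that weight exists, and any single center will do.

To implement a round, consider each candidate $c$ in turn. Sort the agents with $\gamma\,d(i,c)<d(i,X)$ by their distance to $c$, and take the shortest prefix of weight greater than $b/(k+1)$, if one exists. The prefix of smallest radius over all candidates is the required set. This takes polynomial time. ∎

## 6 Conclusion

We showed that $1+\sqrt2$ is not the optimal factor for the Droop core with two centers. Any proof that Greedy Capture is optimal by way of the Droop-to-Hare transfer must therefore start from instances with at least three centers. We also showed that, for every $k$, doubling the quota allows a factor below $2$ in polynomial time.

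The general gap $[2.1508,\,1+\sqrt2]$ is unchanged. Since Lemma 3.4 holds for every $k$, our argument would extend to all $k$ given an admissible bloc and an analogue of Lemma 4.5 that produces $k$ disjoint regular blocs. We have not proved such an analogue. With two centers, failing to find a disjoint pair leaves a one-center instance, to which Lemma 4.1 applies. With more centers, several independent overlaps can occur at once, and we do not know how to control them simultaneously.

## References

- B. Aronov, M. de Berg, J. Gudmundsson and M. Horton. On β-plurality points in spatial voting games. *ACM Transactions on Algorithms*, 2021. arXiv:2003.07513.
- M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta and K. Wang. Six candidates suffice to win a voter majority. *STOC*, 2025.
- X. Chen, B. Fain, L. Lyu and K. Munagala. Proportionally fair clustering. *ICML*, 2019.
- B. Cookson, E. Deltl and Y. Oh. Improved lower bounds for proportionally fair clustering. arXiv:2606.07285, 2026a.
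- B. Cookson, E. Deltl and Y. Oh. Optimally selecting representative agents from a metric space. arXiv:2608.29097, 2026b.
- A. Filtser and O. Filtser. Plurality in spatial voting games with constant β. *Discrete & Computational Geometry*, 2024. arXiv:2005.04799.
- Z. Jiang, K. Munagala and K. Wang. Approximately stable committee selection. *STOC*, 2020.
- L. Kellerhals and J. Peters. Proportional clustering, the β-plurality problem, and metric distortion. arXiv:2502.10068, 2025.
- B. Li, L. Li, A. Sun, C. Wang and Y. Wang. Approximate group fairness for clustering. *ICML*, 2021.
- E. Micha and N. Shah. Proportionally fair clustering revisited. *ICALP*, 2020.
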